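\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hX}{\hat X}
\newcommand{\hY}{\hat Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dominantly Truthful Multi-task Peer Prediction with Three Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When participants answer similar questions that cannot be checked (e.g.\ how many
stars does this film deserve?), a peer prediction mechanism is \emph{dominantly
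truthful} if honest answers maximize each participant's expected payment however the
others answer. Kong's DMI-Mechanism achieves this with $2C$ tasks, where $C$ is the
number of choices. Recent work shows that, if only answers are collected, $2C$ tasks
are necessary, singular priors cannot be rewarded, and neither can a participant who
has more choices than her peer.

This paper shows that one extra number per answer removes all three obstacles. In the
Weighted Collision Mechanism, each participant also says how rarely she gives that
answer. The mechanism is detail-free and exactly dominantly truthful with \emph{three
tasks}, for alphabets of any sizes. Its incentives are strict at every stochastically
relevant prior, which is the largest possible class. Two tasks never suffice, for any
number of participants, even if the designer knows the prior.

Truth-telling can also be made the best-paid strategy profile, with three tasks if the
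participants know the joint prior and five if they know only their own answer
frequencies. In the latter case, if honest participants must also be protected from
expected losses, the optimal number of tasks is $\Theta(\delta^{-1/2})$, where
$\delta$ bounds the frequencies from below. This is $\Theta(\sqrt C)$ for balanced
questions. As in the DMI framework, one strategy is applied to all tasks; if a
participant can coordinate her reports across tasks, we show that $2C$ tasks are needed
even with a known prior.
\end{abstract}

\section{Introduction}

Ratings, peer grades and labels for subjective data have no ground truth, so a platform
that pays for them can only compare one participant's reports with another's. A
participant has little idea how carefully or honestly her peers work. The guarantee one
would like is therefore that honesty is optimal whatever they do.

Kong~\cite{Kong20} gave the first mechanism with this guarantee and finitely many
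tasks; until then its existence was open even for a designer who knows the prior. The
DMI-Mechanism pays an unbiased estimate of the squared determinant of the joint
distribution of two participants' answers. It has three limitations:
\begin{itemize}
\item \emph{many tasks}: it needs $2C$ of them, so it does not scale to rich answers;
\item \emph{full rank}: it pays nothing at a singular prior, for example when five-star
ratings are conditionally independent given whether the film is good or bad;
\item \emph{equal alphabets}: it cannot compare a five-star rating with a yes/no answer.
\end{itemize}
Kong~\cite{Kong26} recently proved that all three are unavoidable for two-agent
mechanisms that collect answers only and use a fixed number of tasks.

The agents of~\cite{Kong20} have priors, however, and a mechanism can ask about them.
It is not obvious that this helps. The usual extra report is a forecast of a peer's
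answer, and the best forecast depends on the peer's strategy, which destroys dominance.
We ask for something that no peer can influence: the frequency of the agent's
\emph{own} answer.

\paragraph{Main contribution}
On each of three tasks, Alice gives an answer $c_t$ and a weight $w_t$. An honest weight
is one over the probability of her answer. If $y_t$ denotes the other agents' answers on
task $t$, she is paid
\begin{equation}\label{eq:pay}
\one[y_1=y_2]\cdot R,\qquad
R:=\one[c_1=c_2]\bigl(w_1+w_2-w_1w_2\,\one[c_3=c_1]\bigr)-1 .
\end{equation}
We prove the following.
\begin{itemize}
\item Three tasks suffice. The rule~\eqref{eq:pay} is dominantly truthful for all finite
alphabets, with strict incentives at every prior where any mechanism can have them
(Theorem~\ref{thm:main}). A variant handles continuous signals of finite rank
(Theorem~\ref{thm:cont}).
\item Three tasks are necessary, for every finite prior, every number of agents and every
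report format, even with full prior knowledge (Theorem~\ref{thm:two}).
\item Informed truthfulness can be added with three tasks if agents know the joint prior,
and with five if they know only their own frequencies (Theorems~\ref{thm:inf3}
and~\ref{thm:inf5}). In the second case, keeping honest agents safe from expected losses
as well takes $\Theta(\delta^{-1/2})$ tasks (Theorem~\ref{thm:sqrt}).
\end{itemize}
The gain has a price. Our mechanisms are not minimal, and exact dominance needs an agent
who knows, or can privately sample, her own signal distribution. They also rely on the
standard consistent strategy assumption, whereas the DMI-Mechanism resists a single
agent who coordinates her reports across tasks~\cite{Fro26}. Theorem~\ref{thm:2C} shows
that dropping either condition brings back the $2C$ bound, and
Proposition~\ref{prop:robust} bounds the damage when they fail.

\paragraph{Main technical contribution}
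Natural information measures divide by the probability $p$ of an answer, and $1/p$ has
no unbiased estimator from a fixed number of samples. We let the agent do the division,
using $1/p=\max_w(2w-w^2p)$. The expression being maximized is affine in $p$, so one
additional task estimates it. Its maximizer does not depend on the peers, so dominance
survives. The two-task lower bound combines a positivity argument with a factorization
of the expected payment. The square-root bounds use Chebyshev polynomials.

\subsection{Roadmap}
Section~\ref{sec:model} fixes the setting, and Section~\ref{sec:id} proves the identity
behind our constant-task mechanisms. Section~\ref{sec:wc} contains the main theorem.
Section~\ref{sec:inf} treats informed truthfulness, Section~\ref{sec:lb} proves the lower
bounds for known priors, and Section~\ref{sec:con} lists what remains open.

\section{Related work}

\paragraph{Single-task}
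Miller, Resnick and Zeckhauser~\cite{MRZ05} make truth-telling a strict equilibrium for
a known, stochastically relevant prior. Prelec~\cite{Pre04} replaces the designer's
knowledge by the agents' forecasts of one another. We likewise trade minimality for an
extra report, but obtain dominance rather than an equilibrium.

\paragraph{Multi-task}
The setting goes back to Dasgupta and Ghosh~\cite{DG13}. Correlated
Agreement~\cite{SAFP16} is informed-truthful with two tasks when the sign pattern of the
correlations is known. Kong and Schoenebeck~\cite{KS19} obtain dominance from the data
processing inequality with infinitely many tasks. Finite-task dominance is due to
Kong~\cite{Kong20,Kong24}, and its limits for minimal mechanisms to Aznag et
al.~\cite{ABC26} and Kong~\cite{Kong26}. Table~\ref{tab} gives a comparison.

The closest positive result is in~\cite{ABC26}. That paper estimates the quadratic-score
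mutual information, which is also our truthful payment, by sampling until reports
collide. Its estimator is minimal and strict and uses at most three tasks in
expectation, but the number of tasks is unbounded; the authors prove that no fixed
number works in their model. Inverse-frequency weights appear in the Peer Truth
Serum~\cite{RFJ16}, where the mechanism sets them and truth-telling is an equilibrium.
Schoenebeck and Yu~\cite{SY21} use variational formulas for mutual information with a
learned scoring function, and the term $2L-L^2$ in Section~\ref{sec:inf3} is a formula
of this kind.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllccc}
\toprule
Mechanism & Agents must know & Strict at priors & Informed & Safe & Tasks\\
\midrule
DMI~\cite{Kong20} & nothing & square, nonsingular & yes & yes & $2C$ (optimal)\\
Theorem~\ref{thm:main} & own frequencies & all relevant & -- & yes & $3$ (optimal)\\
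Theorem~\ref{thm:inf3} & joint prior & all relevant & yes & -- & $3$ (optimal)\\
Theorem~\ref{thm:inf5} & own frequencies & all relevant & yes & -- & $5$\\
Theorem~\ref{thm:sqrt} & own frequencies $\ge\delta$ & all relevant & yes & yes &
$\Theta(\delta^{-1/2})$ (optimal)\\
\bottomrule
\end{tabular}
\caption{Exactly dominantly truthful, detail-free mechanisms with a fixed number of
tasks. Optimality is within the model of each row.}\label{tab}
\end{table}

\paragraph{Other models and techniques}
Frongillo~\cite{Fro26} studies the DMI-Mechanism when reports may depend on all of an
agent's signals. The matrix form of $2w-w^2p$, used in Theorem~\ref{thm:cont}, is the
orbital minimization functional of electronic structure theory~\cite{MGC93}; see
\cite{RZW25} for its use in learning. The lower bound in Theorem~\ref{thm:sqrt} follows
the polynomial method~\cite{MP69,NS94}. Theorem~\ref{thm:2C} localizes the zero-row
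argument of~\cite{Kong26} to a single prior.

\section{Mechanism Design for Multi-task Peer Prediction}\label{sec:model}

\paragraph{Basic Notations}
There are $n\ge2$ agents and $T$ tasks. Agent $i$ has a finite signal set $\cX_i$; the
sizes may differ. We single out one agent, Alice, and write $X\in\cX$ for her signal and
$Y\in\cY$ for the tuple of the others' signals. Their marginals are $p$ and $r$, and
$q_x$ is the law of $Y$ given $X=x$. Put
\[
\Gamma_{X;Y}:=\sum_x p(x)(q_x-r)(q_x-r)^{\top},
\]
and define $\Gamma$ in the same way for other pairs of variables. For a random vector
$Z$, $\var Z:=\E\|Z-\E Z\|^2$. For matrices, $\ip{L}{\Gamma}$ is the entrywise inner
product. A \emph{channel} is a stochastic matrix, and it is \emph{constant} if its rows
are identical.

\begin{assumption}[A priori similar tasks]
The signal profiles of the $T$ tasks are independent draws from one prior $U$.
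\end{assumption}

\paragraph{Multi-task Peer Prediction Mechanism}
A mechanism may ask each agent for a \emph{declaration} before she sees the tasks. It
then collects one \emph{report} per task, which consists of an \emph{answer} in $\cX_i$
and possibly more. Payments depend on all declarations and reports. The mechanism is
\emph{detail-free} if the payment rule does not depend on $U$. Each mechanism names a
\emph{truthful} strategy, whose answer is the signal and whose other parts may use the
agent's knowledge of $U$. We write $\hX,\hY$ for the answers.

\begin{assumption}[Consistent strategy]
An agent fixes her declaration and one randomized map from signals to reports. She
applies this map to each task with fresh private randomness.
\end{assumption}

Both assumptions are those of~\cite{Kong20}, adapted to richer reports. As there, agents
may hold different priors, and statements about Alice's payment refer to hers. We only
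consider strategies under which expected payments exist. A \emph{joint-task} strategy,
which may use all $T$ signals to choose each report, is allowed only where we say so.

A strategy is \emph{lossy} if two different signals of positive probability can lead to
the same answer. If every signal has positive probability, the answer maps that are not
lossy are exactly the permutations. The signal $X$ is \emph{(stochastically) relevant}
for $Z$ if the laws of $Z$ given $X=x$ are distinct for distinct $x$ in the support of
$X$. A nonsingular joint distribution implies relevance, but not conversely.

\begin{definition}[Dominant truthfulness]
A mechanism is dominantly truthful if, for every prior and every agent $i$, (1) the
truthful strategy maximizes her expected payment against all strategies of the others;
and (2) whenever a set $J$ of other agents is truthful and $X_i$ is relevant for
$(X_j)_{j\in J}$, every lossy strategy earns her strictly less.
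\end{definition}

Relevance cannot be weakened. If $q_x=q_{x'}$, Alice can resample her signal within
$\{x,x'\}$ in proportion to $p$. This is lossy, and it changes no joint distribution and
hence no expected payment.

\begin{definition}[Informed and strong truthfulness]
A two-agent mechanism is informed-truthful if the truthful profile pays each agent at
least as much as any other profile and, when $X$ and $Y$ are dependent, strictly more
than any profile with independent answers. It is strongly truthful if in addition,
when each signal is relevant for the other, it pays each agent strictly more than any
profile containing a lossy strategy.
\end{definition}

\begin{definition}[Safety]
A mechanism is safe if a truthful agent's expected payment is at least $0$ whatever the
others do, and an agent whose answer is independent of the others' answers has expected
payment at most $0$.
\end{definition}

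We use freely the standard fact that the expectations of $T$-sample statistics on a
finite set are exactly the polynomials of degree at most $T$ in the probabilities.

\section{A Three-Sample Regression Identity}\label{sec:id}

Our constant-task mechanisms read Alice's reports as a way of predicting her peers, and
pay for the variance that the prediction explains. The prediction is built from the
peers' actual answers on other tasks, so Alice need not know how they answer.

\begin{lemma}\label{lem:id}
Let $(A_t,\Psi_t)$, $t=1,2,3$, be independent copies of $(A,\Psi)$, where $\Psi$ is a
bounded vector in a separable Hilbert space. Let $K$ be a real function such that
$\E\bigl[\,|K(A_1,A_2)|\,\big|\,A_1\bigr]$ is square integrable. Put
$f(a):=\E[K(a,A)\Psi]$ and
\[
R_K:=K(A_1,A_2)+K(A_2,A_1)-K(A_3,A_1)K(A_3,A_2)-1 .
\]
Then $\E[\ip{\Psi_1}{\Psi_2}R_K]=\var\Psi-\E\|\Psi-f(A)\|^2$. If moreover
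$\E[\Psi\mid Z,f(A)]=m(Z)$ for a random variable $Z$, then
\begin{equation}\label{eq:id}
\E[\ip{\Psi_1}{\Psi_2}R_K]=\var\, m(Z)-\E\|m(Z)-f(A)\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis on $K$ makes every term integrable. Conditioning on sample $1$ gives
$\E[K(A_1,A_2)\ip{\Psi_1}{\Psi_2}]=\E\ip{\Psi}{f(A)}$, and the second term of $R_K$
contributes the same amount. Conditioning on $A_3$ gives
$\E\ip{K(A_3,A_1)\Psi_1}{K(A_3,A_2)\Psi_2}=\E\|f(A)\|^2$. The total is
\[
2\E\ip{\Psi}{f(A)}-\E\|f(A)\|^2-\|\E\Psi\|^2=\var\Psi-\E\|\Psi-f(A)\|^2 .
\]
Finally, $\Psi-m(Z)$ is orthogonal to functions of $(Z,f(A))$. Subtracting
$\E\|\Psi-m(Z)\|^2$ from both terms gives~\eqref{eq:id}.
\end{proof}

Now let Alice report $A=(\hX,W)$ with $\E|W|<\infty$, and take
$K((c,w),(c',w'))=w'\one[c=c']$. Then $R_K$ is the quantity $R$ of~\eqref{eq:pay}.

\begin{lemma}\label{lem:key}
Fix the others' strategies and a positive semidefinite matrix $L$ on $\cY$. Write
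$L(y,y')=\ip{\psi(y)}{\psi(y')}$, $m(x):=\E[\psi(\hY)\mid X=x]$ and
$f(c):=\E[W\one[\hX=c]\psi(\hY)]$. Every strategy of Alice satisfies
\begin{equation}\label{eq:key}
\E[L(\hY_1,\hY_2)R]=\ip{L}{\Gamma_{X;\hY}}-\E\|m(X)-f(\hX)\|^2 ,
\end{equation}
and this quantity has the following properties.
\begin{description}
\item[Dominance] It attains its maximum $\ip{L}{\Gamma_{X;\hY}}\ge0$ when $\hX=X$ and
$\E[W\mid X=x]=1/p(x)$.
\item[Strictness] If $m$ is injective on the support of $X$, no lossy strategy attains
the maximum.
\item[Answer bound] It is at most $\ip{L}{\Gamma_{\hX;\hY}}$.
\end{description}
\end{lemma}

\begin{proof}
Given $X$, Alice's report is independent of $\hY$. So~\eqref{eq:id} applies with $Z=X$,
and $\var\,m(X)=\ip{L}{\Gamma_{X;\hY}}$, which does not depend on her strategy. If
$\hX=X$, then $f(x)=p(x)\,\E[W\mid X=x]\,m(x)$, so the stated weights make the error
term vanish. Conversely, if the error term vanishes and $x,x'$ can both lead to the
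answer $c$, then $m(x)=f(c)=m(x')$. For the answer bound, apply~\eqref{eq:id} with
$Z=\hX$, which is allowed because $f$ depends only on the answer.
\end{proof}

\section{Weighted Collision Mechanism}\label{sec:wc}

\paragraph{Weighted Collision Mechanism} The $n$ agents receive the same three tasks.
\begin{description}
\item[Report] On each task an agent gives an answer and a real weight. The truthful
report on signal $x$ is $(x,1/p(x))$, where $p$ is her own marginal.
\item[Payment] Each agent is paid~\eqref{eq:pay}, with $(c_t,w_t)$ her report and $y_t$
the tuple of the others' answers on task $t$.
\end{description}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $n\ge2$ and all finite signal sets, the Weighted Collision Mechanism is
detail-free, dominantly truthful and safe. A truthful agent's expected payment is
\[
\sum_x p(x)\,\bigl\|\Pr[\hY=\cdot\mid X=x]-\Pr[\hY=\cdot]\bigr\|^2\in[0,1],
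\]
which is positive whenever her signal and the others' answers are dependent.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} with $L$ the identity matrix. Then $m(x)$ is the law of $\hY$
given $X=x$, and the displayed sum is $\ip{L}{\Gamma_{X;\hY}}$. Truth-telling attains
this maximum against all strategies of the others. If the agents in $J$ are truthful,
the law of their signals given $X=x$ is a marginal of $m(x)$. Relevance therefore makes
$m$ injective, and lossy strategies earn strictly less. If $\hX$ and $\hY$ are
independent, then $\Gamma_{\hX;\hY}=0$, and the answer bound completes the proof of
safety.
\end{proof}

For example, let Alice have three equally likely signals, under which her peer says
``yes'' with probabilities $0$, $1/2$ and $1$. By~\cite{Kong26}, no minimal mechanism of
the kind discussed in the introduction can reward her. Here honesty earns $1/3$, and
merging two signals earns at most $1/4$ with any weights.

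\subsection{Weakening the assumptions}

\begin{proposition}\label{prop:robust}
Let the other agents play consistent strategies.
\begin{enumerate}
\item Suppose Alice answers truthfully with weights $1/\hat p(x)$, where
$|p(x)/\hat p(x)-1|\le\epsilon$ on the support of $X$. No consistent strategy gains more
than $\epsilon^2$ over this one.
\item Suppose Alice does not know the prior but can privately draw her own signal on
fresh tasks. Let her answer truthfully, with weight equal to the number of draws needed
to see the same signal again. This is exactly optimal for every prior.
\item Suppose $p\ge\delta$ on its support, weights are restricted to $[0,1/\delta]$, and
the payment is averaged over all ordered triples of distinct tasks among $T\ge3$. No
joint-task strategy gains more than $12/(T\delta^2)$ over truth-telling.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $f(x)=m(x)p(x)/\hat p(x)$ and $\|m(x)\|\le1$, so the error term
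in~\eqref{eq:key} is at most $\epsilon^2$. In the second case the weight is geometric
with mean $1/p(x)$, and Lemma~\ref{lem:key} applies.

In the third case, condition on Alice's signals $x_t$ and reports $a_t$. Her expected
payment is the average of $\ip{m(x_s)}{m(x_t)}R(a_s,a_t,a_u)$ over distinct $s,t,u$.
Since $|R|\le2/\delta^2$ and at most a $3/T$ fraction of all triples has a repeated
index, this is within $12/(T\delta^2)$ of the average over all triples. Apply
Lemma~\ref{lem:id} to the empirical distribution of $(a_t,m(x_t))$. The average over all
triples is then at most the empirical variance of the $m(x_t)$. Its expectation is at
most $\var\,m(X)$, the truthful payment.
\end{proof}

The second part is inverse sampling, as in the collision estimators of~\cite{ABC26}. It
costs Alice as many private draws per task, on average, as she has possible signals. The
mechanism does not need to observe or verify any of them.

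\subsection{Continuous signals}

In this subsection the signal spaces are arbitrary measurable spaces. The prior has
\emph{rank at most $d$} if, for each agent, the space
$H:=\{\E[g(Y)\mid X]: g\text{ bounded}\}\subseteq L^2$ has dimension at most $d$. This
holds whenever the signals are independent given a ground truth with $d$ values. Let
reports be square integrable vectors in $\mathbb R^d$, and pay Alice
$e^{-\|y_1-y_2\|^2}R_K$, where $K(a,a')=\ip{a}{a'}$ and $y_t$ concatenates the others'
reports.

\begin{theorem}\label{thm:cont}
Let the prior have rank at most $d$, and let $\phi=(\phi_1,\dots,\phi_d)$ be an
orthonormal basis of $H$, padded with zeros. Reporting $\phi(X)$ is a dominant strategy
in this three-task mechanism. Under every best response, Alice's report almost surely
determines her posterior about the others' reports.
\end{theorem}

\begin{proof}
Let $\Psi$ be the feature vector of the others' reports for the Gaussian kernel, and let
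$m(X)=\E[\Psi\mid X]$. Every coordinate of $m$ lies in $H$. Hence the report $\phi(X)$
gives $f(\phi(X))=\sum_k\phi_k(X)\E[\phi_k(X)m(X)]=m(X)$, which is optimal
by~\eqref{eq:id}. Every best response also has $f(A)=m(X)$ almost surely. A distribution
on a Euclidean space is determined by its mean Gaussian feature vector~\cite{SGF10}, so
$m(X)$ determines the posterior.
\end{proof}

\section{Informed Truthfulness}\label{sec:inf}

Under~\eqref{eq:pay}, a peer's lie may raise Alice's payment, although it cannot raise
his own. This section makes the truthful profile the best one for everybody. We treat two
agents, Alice and Bob, and describe Alice's payment; Bob's is symmetric. More agents can
be paid the sum over pairs, with strictness whenever an agent's signal is relevant for
one truthful peer's.

\subsection{Three tasks when agents know the joint prior}\label{sec:inf3}

Reports are weighted answers as before. In addition, Bob declares a positive
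semidefinite matrix $L$ on $\cY$, and Alice is paid
\[
2L(\hat y_1,\hat y_2)\,R-L(\hat y_1,\hat y_2)^2 .
\]
Bob's truthful declaration is $L^*(y,y'):=\Gamma_{X;Y}(y,y')/(r(y)r(y'))$, extended by
zero outside the support of $Y$. His declaration does not enter his own payment.

\begin{theorem}\label{thm:inf3}
This three-task mechanism is detail-free, dominantly truthful and strongly truthful.
\end{theorem}

\begin{proof}
If $\tau$ is the channel from Bob's signals to his answers, then
$\Gamma_{X;\hY}=\tau^\top\Gamma_{X;Y}\tau$. Therefore
$\ip{L}{\Gamma_{X;\hY}}=\E[L(\hY_1,\hY_2)L^*(Y_1,Y_2)]$. By~\eqref{eq:key}, Alice's
expected payment under any profile is
\begin{equation}\label{eq:square}
\E\bigl[L^*(Y_1,Y_2)^2\bigr]
-\E\bigl[\bigl(L(\hY_1,\hY_2)-L^*(Y_1,Y_2)\bigr)^2\bigr]
-2\E\|m(X)-f(\hX)\|^2 .
\end{equation}
Alice controls only the last term, and truth-telling makes it zero. Bob's truth-telling
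makes the middle term zero. So truth-telling is dominant and the truthful profile is
best. The first term is positive when $X$ and $Y$ are dependent, while independent
answers earn at most $0$ by the answer bound.

Suppose the middle term vanishes, as it does when Bob is truthful. With
$\ip{u}{v}_r:=\sum_{y:r(y)>0} u(y)v(y)/r(y)$ we then have
\[
\|m(x)-m(x')\|^2=(q_x-q_{x'})^\top L^*(q_x-q_{x'})
=\sum_z p(z)\ip{q_x-q_{x'}}{q_z-r}_r^2 .
\]
If this is zero, the terms $z=x$ and $z=x'$ show that $q_x-q_{x'}$ is orthogonal to
itself. Hence $m$ is injective when $X$ is relevant for $Y$, and a lossy Alice earns
strictly less.

Finally, suppose the middle term vanishes and Bob's signals $y\ne y'$ share an answer.
Then $L^*(y,\cdot)=L^*(y',\cdot)$, so
\[
0=L^*(y,y)-2L^*(y,y')+L^*(y',y')
=\sum_x p(x)\Bigl(\frac{q_x(y)}{r(y)}-\frac{q_x(y')}{r(y')}\Bigr)^2 .
\]
Thus $Y$ is not relevant for $X$. This proves strong truthfulness.
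\end{proof}

\subsection{Five tasks when agents know their own frequencies}

In a \emph{frequency mechanism}, Alice declares a distribution $\hat p$ on $\cX$, Bob
declares a distribution $\hat r$ on $\cY$, and the reports are plain answers. The
truthful declaration is one's own marginal. We write $U'$ for the actual joint law of the
answers and $p',r'$ for its marginals. The next two mechanisms pay truthful agents
\[
\chi^2(X;Y):=\sum_{x,y}\frac{(U(x,y)-p(x)r(y))^2}{p(x)r(y)}
=\sum_y\frac{\Gamma_{X;Y}(y,y)}{r(y)},
\]
where the sums run over the supports of the marginals.

\begin{fact}\label{fact:chi}
If the truthful profile pays $\chi^2(X;Y)$ and every profile pays at most
$\chi^2(\hX;\hY)$, the mechanism is strongly truthful.
\end{fact}

\begin{proof}
The quantity $\chi^2$ vanishes exactly at independence. Let
$\ell(x,y)=U(x,y)/(p(x)r(y))-1$. Draw $X\sim p$ and $Y\sim r$ independently and apply the
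agents' strategies. In this experiment $\chi^2(X;Y)$ is the second moment of $\ell(X,Y)$,
and $\chi^2(\hX;\hY)$ is the second moment of $\E[\ell(X,Y)\mid\hX,\hY]$. So the second
is at most the first, with equality only if $\ell(X,Y)$ is a function of the answers. In
that case two signals that share an answer have equal rows, or equal columns, of $\ell$,
and hence equal posteriors.
\end{proof}

For $\hat r(y)>0$ put $s_y:=r'(y)/\hat r(y)$ and $g_y:=(3-s_y)^2/(4\hat r(y))$. The
number $g_y$ is quadratic in $r'$, so Bob's answers on tasks $4$ and $5$ give an unbiased
estimate $\hat g_y$. For $\hat r(y)=0$ put $s_y=g_y=\hat g_y=0$. His answers also give an
unbiased estimate $D$ of the cubic $\frac14\sum_y s_y(s_y-1)^2$. Alice is paid
\[
\hat g_{\hat y_1}\one[\hat y_1=\hat y_2]\,R-D,
\]
where $R$ uses the weights $w_t=1/\hat p(c_t)$, or $0$ if $\hat p(c_t)=0$.

\begin{theorem}\label{thm:inf5}
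This five-task frequency mechanism is detail-free, dominantly truthful and strongly
truthful.
\end{theorem}

\begin{proof}
The expected payment is~\eqref{eq:key} with $L=\mathrm{diag}(g)\succeq0$, minus $\E D$.
Neither $g$ nor $\E D$ depends on Alice's strategy, so truth-telling is dominant. If Bob
is truthful, then $g_y=1/r(y)$ on the support of $Y$ and $\E D=0$. This gives strictness
and the truthful payment $\chi^2(X;Y)$.

For any profile and any $y$ with $r'(y)>0$, put
$\lambda_y:=\Gamma_{\hX;\hY}(y,y)/r'(y)$. It lies in $[0,1]$, because the numerator is
the variance of a $[0,1]$-valued variable with mean $r'(y)$. Since
$s(3-s)^2=4+(s-1)^2(s-4)$,
\[
g_y\Gamma_{\hX;\hY}(y,y)=\lambda_y+\tfrac14\lambda_y(s_y-1)^2(s_y-4)
\le\lambda_y+\tfrac14 s_y(s_y-1)^2 .
\]
By the answer bound, the expected payment is at most $\sum_y\lambda_y=\chi^2(\hX;\hY)$.
Fact~\ref{fact:chi} finishes the proof.
\end{proof}

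\subsection{Adding safety: a square-root law}

The last two mechanisms can fine an honest Alice when Bob lies, which the DMI-Mechanism
never does in expectation. For frequency mechanisms we determine the cost of avoiding
this. Call a distribution \emph{$\delta$-bounded} if its nonzero probabilities are at
least $\delta$, and a prior $\delta$-bounded if both its marginals are.

\begin{theorem}\label{thm:sqrt}
Let $0<\delta\le1/4$.
\begin{enumerate}
\item For all finite signal sets there is a frequency mechanism with at most
$\pi/\sqrt\delta+4$ tasks that is dominantly truthful, strongly truthful and safe on all
$\delta$-bounded priors.
\item If $|\cX|\ge2$ and $|\cY|\ge1/\delta$, every frequency mechanism that is
informed-truthful and safe on all $\delta$-bounded priors uses at least
$1/(22\sqrt\delta)$ tasks.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt} Part 1]
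Allow only $\delta$-bounded declarations. Let $M=\lceil\pi/(2\sqrt\delta)\rceil$, and let
$\mathsf T_M$ be the Chebyshev polynomial of degree $M$. For $a\in[\delta,1]$ put
$\kappa_a:=\sin^2(\pi/(2M))/a\le1$ and
\[
h_a(z):=\frac{1-\mathsf T_M(1-2\kappa_a z)}{2z},
\]
and let $h_0:=0$. Each $h_a$ is a polynomial of degree at most $M-1$ with
$0\le h_a(z)\le1/z$ on $(0,1]$. Also $h_a(a)=1/a$ for $a\ge\delta$, because
$\mathsf T_M(\cos(\pi/M))=-1$. Pay both agents an unbiased estimate of
\[
\sum_{x,y}h_{\hat p(x)}(p'(x))\;h_{\hat r(y)}(r'(y))\;\bigl(U'(x,y)-p'(x)r'(y)\bigr)^2 .
\]
This polynomial in $U'$ has degree at most $2M+2\le\pi/\sqrt\delta+4$. Its value lies in
$[0,\chi^2(\hX;\hY)]$ and equals $\chi^2(X;Y)$ at the truthful profile. Safety and strong
truthfulness follow.

For dominance, note that $g_y:=h_{\hat r(y)}(r'(y))\ge0$ does not depend on Alice. Her
expected payment is at most
\[
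\sum_y g_y\Gamma_{\hX;\hY}(y,y)\le\sum_y g_y\Gamma_{X;\hY}(y,y),
\]
by conditional Jensen, and truth-telling attains the right side. If Bob is truthful, the
gap between the two sides is $\E\|q_X-\E[q_X\mid\hX]\|_r^2$. This is positive when $X$ is
relevant for $Y$ and Alice is lossy.
\end{proof}

The idea of the lower bound is that erasing Bob's signal with high probability can lower
the truthful payment only at a limited rate. A single low-degree polynomial cannot match
that payment when Bob is rarely informed and stay below it when he is often informed.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt} Part 2]
Throughout, $X$ is uniform on $\{\pm1\}$ and Alice is truthful. Let $F_{\hat r}(U')$ be
her expected payment when Bob declares $\hat r$ and the answers have law $U'$. It is a
polynomial of degree at most $T$ in $U'$. Let $V(U)$ be her payment at the truthful
profile. If $U$ is $\delta$-bounded and Bob can turn $U$ into $U'$ by a channel, the
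hypotheses give
\begin{equation}\label{eq:sand}
0\le F_{\hat r}(U')\le V(U).
\end{equation}
In particular $V(U')\le V(U)$ if $U'$ is also $\delta$-bounded. They also give $V(U)=0$
for independent $U$ and $V(U)>0$ for dependent $U$.

\paragraph{Symmetrization}
Let $N=\lfloor1/(2\delta)\rfloor\ge1/(4\delta)$. For $t\in[-1,1]^N$, let Bob's signal be
a pair $(i,s)\in[N]\times\{\pm1\}$ with $U_t(x,(i,s))=(1+xst_i)/(4N)$. His marginal is
uniform for every $t$, so $V(U_t)$ is a polynomial in $t$ of degree at most $T$. Bob can
relabel his signals, so this polynomial is symmetric and even in each $t_i$. Let
$v(j,\theta)$ be its value when $j$ coordinates equal $\theta$ and the rest are $0$. A
symmetric polynomial of degree $k$, evaluated at a $0/1$ vector with $j$ ones, is a
polynomial of degree at most $k$ in $j$. Applying this to the variables $t_i^2$,
\[
v(j,\theta)=\sum_{1\le k\le T/2}\theta^{2k}P_k(j),\qquad\deg P_k\le k .
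\]
Since $v(N,1)>0$, there is a least $k$ for which $P:=P_k$ does not vanish on all of
$\{0,\dots,N\}$. The function $v$ is nonnegative, and it is nondecreasing in $j$ because
Bob can randomize $s$ for one value of $i$. Letting $\theta\to0$ shows that $P$ is
nonnegative and nondecreasing on $\{0,\dots,N\}$.

If $N<32k$, then $T^2\ge4k>N/8$ and we are done. Assume $N\ge32k$. Then $P(k)>0$, since
otherwise $P$ would have $k+1$ roots. Lagrange interpolation at $0,\dots,k$ gives, for
integers $j\ge k$,
\begin{equation}\label{eq:growth}
P(j)\le P(k)\sum_{i=0}^k\frac{j^k}{i!\,(k-i)!}\le P(k)\Bigl(\frac{2ej}{k}\Bigr)^k .
\end{equation}

\paragraph{Erasures}
For real $z\in(0,N]$, let Bob's signal lie in $\{+1,-1,\bot\}$ with
\[
U^{z,\theta}(x,s)=\frac{z(1+xs\theta)}{4N},\qquad U^{z,\theta}(x,\bot)=\frac{1-z/N}{2}.
\]
By erasing his signal, Bob can obtain $U^{z,\theta}$ from the prior that defines
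$v(\lceil z\rceil,\theta)$. For $z=k$ he can also go back, by drawing $i$ at random (and
$s$ too on $\bot$), so $V(U^{k,\theta})=v(k,\theta)$. Let $\hat r$ be his marginal under
$U^{k,\theta}$, which does not depend on $\theta$. By~\eqref{eq:sand},
\[
0\le F_{\hat r}(U^{z,\theta})\le v(\lceil z\rceil,\theta),
\qquad\text{with equality on the right at } z=k .
\]
The entries of $U^{z,\theta}$ are affine in $(z,z\theta)$. Hence the coefficient of
$\theta^{2k}$ in $F_{\hat r}(U^{z,\theta})$ is $z^{2k}G(z)$ for a polynomial $G$ of degree
at most $T$. Letting $\theta\to0$, the lower coefficients vanish and
$0\le z^{2k}G(z)\le P(\lceil z\rceil)$, with equality on the right at $z=k$.
By~\eqref{eq:growth}, for $z\in[16k,N]$,
\[
0\le\frac{G(z)}{G(k)}\le\Bigl(\frac{2e\lceil z\rceil k}{z^2}\Bigr)^k
\le\Bigl(\frac{17e}{128}\Bigr)^k\le e^{-k}.
\]

\paragraph{Chebyshev growth}
A polynomial of degree at most $T$ that is bounded by $1$ in absolute value on $[-1,1]$
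is at most $\mathsf T_T(1+\eta)\le e^{T\sqrt{2\eta}}$ in absolute value at distance
$\eta$ from that interval~\cite{Riv90}. When $[16k,N]$ is rescaled to $[-1,1]$, the point
$k$ lies at distance $\eta=30k/(N-16k)\le60k/N$. Thus $k\le T\sqrt{120k/N}$, and
$T\ge\sqrt N/11\ge1/(22\sqrt\delta)$.
\end{proof}

\section{Lower Bounds with Full Prior Knowledge}\label{sec:lb}

In this section a mechanism may use any declarations and report spaces. We say that
Alice \emph{fabricates} if she ignores her signals and runs her strategy on independent
draws from her marginal. If fabricating costs her nothing, the mechanism gives her no
reason to look at the tasks.

Both proofs use the revelation principle. Fix one strategy for each agent, and consider
only deviations in which an agent first alters her signals and then runs that strategy.
Taking expectations over the fixed strategies gives a mechanism whose reports are
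signals. If Alice's strategy was dominant, truth-telling is dominant in the new
mechanism.

\subsection{Two tasks never suffice}

\begin{theorem}\label{thm:two}
Fix any $n\ge2$, any prior on finite signal sets, and any mechanism with at most two
tasks, which may depend on the prior. If Alice has a dominant strategy, then fabricating
earns her the same expected payment, whatever the others do.
\end{theorem}

Write $\tau=(\tau_j)_j$ for the others' channels, and $\tau\rho$ for the law of their
answers when their signals have law $\rho$. The proof rests on a lemma that we prove in
Appendix~\ref{app}.

\begin{lemma}\label{lem:flat}
Let $\rho$ and finitely many $\rho_z$ be distributions on $\cY$, let $H_z$ be bilinear
forms, and put $G(\tau)=\sum_zH_z(\tau\rho,\tau\rho_z)$. If $G\ge0$ for all channels, and
$G=0$ whenever every $\tau_j$ is constant, then $G$ vanishes identically.
\end{lemma}

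\begin{proof}[Proof of Theorem~\ref{thm:two}]
Pass to the mechanism whose reports are signals, and discard Alice's signals of
probability zero. Her expected payment is $B(\alpha,\alpha)$, where $\alpha$ is the joint
law of the reports on one task and $B$ is a symmetric bilinear form. With $e_x$ the point
mass at $x$, truth-telling and fabricating give, respectively,
\[
\alpha=\sum_xp(x)\,e_x\otimes\tau q_x,\qquad\alpha_0=p\otimes\tau r .
\]
Reporting $a$ in place of $x$ with a small probability cannot help, so
\[
D_{x,a}(\tau):=B\bigl((e_x-e_a)\otimes\tau q_x,\ \alpha\bigr)\ge0 .
\]
If all channels are constant, then $D_{x,a}=-D_{a,x}$, so both are zero.
Lemma~\ref{lem:flat} with $\rho=q_x$ gives $D_{x,a}\equiv0$. Therefore
$B(\alpha-\alpha_0,\alpha)=\sum_{x,a}p(x)p(a)D_{x,a}=0$, and the advantage of
truth-telling is
\[
B(\alpha,\alpha)-B(\alpha_0,\alpha_0)=B(\alpha_0,\alpha-\alpha_0)
=\sum_zp(z)\,B\bigl(p\otimes\tau r,\ (e_z-p)\otimes\tau q_z\bigr).
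\]
This is nonnegative, and it is zero for constant channels. Lemma~\ref{lem:flat} with
$\rho=r$ shows that it is always zero.
\end{proof}

\subsection{Both conditions of the main theorem are needed}

\begin{theorem}\label{thm:2C}
Consider two agents. Let Alice have $C\ge2$ signals whose posteriors $q_1,\dots,q_C$ are
fixed and linearly independent. Fix a mechanism with fewer than $2C$ tasks and a strategy
of Alice. Suppose that one of the following holds.
\begin{enumerate}
\item The strategy is dominant for every marginal $p$ in a nonempty open subset of the
simplex.
\item For one marginal $p$ of full support, the strategy is a best response among
joint-task strategies to every consistent strategy of Bob.
\end{enumerate}
Then fabricating earns Alice the same expected payment against every consistent strategy
of Bob.
\end{theorem}

The DMI-Mechanism shows that $2C$ is tight in both cases~\cite{Kong20,Fro26}.

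\begin{proof}
Pass to the mechanism whose reports are signals. In the second case, truth-telling is
optimal conditionally on each vector of Alice's signals. These conditional payments do
not depend on $p$, so the first case holds, and it suffices to treat it.

Let $Q_0$ have rows $q_c$. It has a right inverse, so as Bob's channel $\tau$ varies,
$Q=Q_0\tau$ covers a neighborhood of the matrix with uniform rows, within the matrices
whose rows sum to one. Write $Q_c$ for the rows of $Q$ and put $u_c=p(c)Q_c$. Alice's
expected payment is a homogeneous polynomial $F(u_1,\dots,u_C)$ of degree $T$. Let
$\nabla_c$ denote the gradient in $u_c$. Moving a little mass from answer $c$ to answer
$a$ cannot help, so on an open set of pairs $(p,Q)$,
\[
d_{ca}:=(\nabla_cF-\nabla_aF)(u)\cdot Q_c\ge0 .
\]
When $Q_c=Q_a$ we have $d_{ca}=-d_{ac}$. Thus $d_{ca}$ is zero there and is at a local
minimum as a function of $Q_c$. Differentiating in $Q_c$ along a zero-sum vector $v$
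shows that $(\nabla_cF-\nabla_aF)(u)\cdot v$ plus a polynomial multiple of $p(c)$
vanishes there too. Both statements are polynomial identities on $\{Q_c=Q_a\}$, so they
remain true at $p(c)=0$. The zero-sum vectors and $Q_a$ span the whole space. By
homogeneity and density,
\begin{equation}\label{eq:grad}
\nabla_cF=\nabla_aF\quad\text{for all $a$, whenever } u_c=0 .
\end{equation}

The identities $d_{ca}=0$ also show that $F$ does not depend on $p$ when all rows of $Q$
are equal. Hence $\tilde F(u):=F(u)-F(\sum_cu_c,0,\dots,0)$ vanishes when at most one
$u_c$ is nonzero. It also satisfies~\eqref{eq:grad}. On the subspace $u_c=0$ we can
therefore move all mass into one row without changing $\tilde F$, so $\tilde F=0$ on this
subspace. Then $\nabla_a\tilde F=0$ there for $a\ne c$, and~\eqref{eq:grad} gives
$\nabla_c\tilde F=0$ as well. Every monomial of $\tilde F$ thus has degree at least two in
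each of $u_1,\dots,u_C$. Since $T<2C$, we get $\tilde F=0$. Alice's expected payment then
depends only on the law of Bob's answers.
\end{proof}

\section{Conclusion and Discussion}\label{sec:con}

Under consistent strategies, the task complexity of dominant truthfulness is exactly
three once agents can report their own answer frequencies, and giving the designer the
whole prior does not lower it. The $2C$ bound measures the cost of two specific
difficulties: an agent's uncertainty about her own frequencies, and her ability to
coordinate reports across tasks. Both can be absent when the agent is a model that is
queried afresh on each task and can be run privately on unlabeled data.

Several questions remain. We do not know whether five tasks are optimal in
Theorem~\ref{thm:inf5}. The lower bound in Theorem~\ref{thm:sqrt} concerns frequency
mechanisms, and richer declarations might give all three guarantees with fewer tasks.
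Theorem~\ref{thm:cont} leaves open priors of infinite rank. Finally, rare answers carry
large weights, so the best trade-off between the number of tasks and the variance of
payments deserves study.

\begin{thebibliography}{99}\small

\bibitem{ABC26} A.~Aznag, R.~Bowers, R.~Cummings, J.~Hartline, M.~vonAllmen and
B.~Waggoner. Sample complexity of peer prediction. arXiv:2608.16838, 2026.

\bibitem{DG13} A.~Dasgupta and A.~Ghosh. Crowdsourced judgement elicitation with
endogenous proficiency. In \emph{WWW}, 2013.

\bibitem{Fro26} R.~Frongillo. Joint-task truthfulness of the DMI mechanism.
arXiv:2606.19618, 2026.

\bibitem{Kong20} Y.~Kong. Dominantly truthful multi-task peer prediction with a constant
number of tasks. In \emph{SODA}, 2020. arXiv:1911.00272.

\bibitem{Kong24} Y.~Kong. Dominantly truthful peer prediction mechanisms with a finite
number of tasks. \emph{Journal of the ACM}, 2024.

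\bibitem{Kong26} Y.~Kong. Limits of finite-sample dependence measures under data
processing inequality. arXiv:2606.14225, 2026.

\bibitem{KS19} Y.~Kong and G.~Schoenebeck. An information theoretic framework for
designing information elicitation mechanisms that reward truth-telling. \emph{ACM Trans.
Econ. Comput.}, 7(1), 2019.

\bibitem{MGC93} F.~Mauri, G.~Galli and R.~Car. Orbital formulation for
electronic-structure calculations with linear system-size scaling. \emph{Physical Review
B}, 47, 1993.

\bibitem{MRZ05} N.~Miller, P.~Resnick and R.~Zeckhauser. Eliciting informative feedback:
the peer-prediction method. \emph{Management Science}, 51(9), 2005.

\bibitem{MP69} M.~Minsky and S.~Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem{NS94} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real
polynomials. \emph{Computational Complexity}, 4, 1994.

\bibitem{Pre04} D.~Prelec. A Bayesian truth serum for subjective data. \emph{Science},
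306, 2004.

\bibitem{RFJ16} G.~Radanovic, B.~Faltings and R.~Jurca. Incentives for effort in
crowdsourcing using the peer truth serum. \emph{ACM Trans. Intell. Syst. Technol.}, 7(4),
2016.

\bibitem{Riv90} T.~J. Rivlin. \emph{Chebyshev Polynomials}. Wiley, second edition, 1990.

\bibitem{RZW25} J.~J. Ryu, S.~Zhou and G.~W. Wornell. Revisiting orbital minimization
method for neural operator decomposition. arXiv:2510.21952, 2025.

\bibitem{SY21} G.~Schoenebeck and F.-Y. Yu. Learning and strongly truthful multi-task
peer prediction: a variational approach. In \emph{ITCS}, 2021.

\bibitem{SAFP16} V.~Shnayder, A.~Agarwal, R.~Frongillo and D.~C. Parkes. Informed
truthfulness in multi-task peer prediction. In \emph{EC}, 2016.

\bibitem{SGF10} B.~K. Sriperumbudur, A.~Gretton, K.~Fukumizu, B.~Sch\"olkopf and
G.~R.~G. Lanckriet. Hilbert space embeddings and metrics on probability measures.
\emph{JMLR}, 11, 2010.

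\end{thebibliography}

\appendix
\section{Additional proof}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
We show by induction on $|J|$ that $G=0$ whenever the channels outside the set $J$ are
constant. The case $J=\emptyset$ is assumed. Let $J$ be nonempty, and fix the constant
channels outside $J$. For $j\in J$ write $\tau_j=\nu_j+E_j$, where $\nu_j$ has uniform
rows and $E_j$ ranges over the matrices with zero row sums. Small $E_j$ give valid
channels, and $G$ is a polynomial of degree at most two in each $E_j$.

By induction, $G$ vanishes when some $E_j$ has identical rows. This holds first for small
matrices, and then for all matrices because $G$ is a polynomial. In particular $G=0$ at
$E_j=0$. As $G\ge0$ near the origin, it has no part that is linear in $E_j$. So $G$ is
homogeneous of degree two in each $E_j$, and by scaling it is nonnegative everywhere.
With the other matrices fixed, it is therefore a positive semidefinite quadratic form in
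$E_j$. The zeros of such a form are a subspace, and adding one of them to the argument
does not change the value. Hence $G$ is unchanged when we add to $E_j$ a matrix with
identical rows.

Now take $E_j(x,\cdot)=(b_j+\phi_j(x))\gamma_j$ for $j\in J$, where $b_j$ is a real
number, $\phi_j$ is a function on $\cX_j$, and $\gamma_j$ is a zero-sum vector. By the
previous paragraph, $G$ does not depend on $b=(b_j)_{j\in J}$. By homogeneity, $G$ equals
its part of degree two in every $E_j$, which is obtained by replacing $\tau_j$ with $E_j$
in both arguments of each $H_z$. After this replacement, the first argument $\tau\rho$
is a vector independent of $b$ multiplied by the scalar
\[
\pi(b):=\E_{(X_j)\sim\rho}\prod_{j\in J}\bigl(b_j+\phi_j(X_j)\bigr).
\]
So the constant $G$ is $\pi(b)$ times a polynomial in $b$. The polynomial $\pi$ is not
constant, because its coefficient of $\prod_{j\in J}b_j$ is $1$. Therefore $G=0$.

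We have shown that $G$ vanishes when every $E_j$ has rank at most one. Such matrices span
all matrices with zero row sums. Since the zeros of $G$ in each $E_j$ form a subspace, we
can remove the rank restriction for one $j$ at a time. This completes the induction.
\end{proof}

\end{document}
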